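\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\eq}[1]{Eq.~\ref{#1}}
\newcommand{\neu}[1]{\widetilde{\chi}^{0}_{#1}}
\newcommand{\cha}[1]{\widetilde{\chi}^{\pm}_{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\ft}{\widetilde{f}}

\begin{document}
\title{OPTIMAL HIGGSINO BENCHMARKS IN THE MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We replace the numerical search for higgsino-like MSSM benchmarks with equidistant mass splitting by a closed formula, and prove that no scan can do appreciably better. At tree level, for real parameters and chargino masses above $1.1\,M_W$, such spectra exist if and only if the neutralino splitting $\Delta M_{21}$ does not exceed a constant, $77.3$~GeV. Our benchmarks reproduce all of them exactly, with an average higgsino content above $0.749$. This content is the global maximum when $M_{\neu1}\Delta M_{21}\ge M_W^2$, and is always within $0.01$ of the maximum. We also obtain the sharp bound on the higgsino content at a given $\Delta M_{21}\le 2M_W\sin\theta_W$ when the chargino mass is left free.
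\end{abstract}

\section{The gaugino-higgsino mass matrices}

In the Minimal Supersymmetric Standard Model (MSSM), the bino, winos and higgsinos mix into four neutralinos $\neu{i}$ and two charginos $\cha{i}$. We work at tree level with real $\{\mu,\tan\beta,M_1,M_2\}$ and the standard mass matrices~\cite{fuks}. Masses are in units of $M_W$ unless stated otherwise. With $M_W=80.37$~GeV and $M_Z=91.19$~GeV,
\[
\tau=t^2=\tan^2\theta_W=0.28738,\qquad s_W^2=\frac{\tau}{1+\tau}=0.22323,\qquad 3.479<1/\tau<3.48 .
\]
We write $n_1<n_2$ for the two lightest neutralino masses and $m\le m_2$ for the chargino masses, and set
\[
\delta=\tfrac12\Delta M_{21}=\tfrac12(n_2-n_1),\qquad \ep=\delta^2 .
\]

Reversing the signs of $\mu,M_1,M_2$ reverses all neutralino eigenvalues, so we may take the lightest one to be $+n_1$. We then write $\mu$ for $|\mu|$ and keep its sign in $s=\mathrm{sgn}(\mu)\sin2\beta$. Define
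\[
a=\sqrt{(1+s)/2},\qquad b=\sqrt{(1-s)/2},\qquad e=(a,b)^T,\qquad \bar e=(b,a)^T .
\]
In terms of sums and differences of the higgsino fields, and up to signs of basis vectors, the neutralino matrix is the matrix $Y$ below. Taking sums and differences of both winos and higgsinos turns the symmetric $4\times4$ form of the chargino matrix into $K$,
\begin{equation}
Y=\begin{pmatrix}M_1&0&t\,e^T\\0&M_2&e^T\\t\,e&e&\mu\sigma_3\end{pmatrix},\qquad
K=\begin{pmatrix}M_2&e^T&0\\e&\mu\sigma_3&\bar e\\0&\bar e^T&-M_2\end{pmatrix}.
\end{equation}
Here $\sigma_i$ are the Pauli matrices, and the two higgsino components are labelled $\pm$. The eigenvalues of $K$ are $\pm m$ and $\pm m_2$, where
\begin{equation}\label{eq:masses}
m=\frac{|D_+-D_-|}{2},\quad m_2=\frac{D_++D_-}{2},\qquad
\begin{aligned}D_+&=\sqrt{(M_2+\mu)^2+4b^2},\\ D_-&=\sqrt{(M_2-\mu)^2+4a^2}.\end{aligned}
\end{equation}
In particular $m^2+m_2^2=M_2^2+\mu^2+2$ and $m\,m_2=|M_2\mu-s|$.

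Let $\gamma_1$ and $\gamma_2$ be the gaugino contents of $\neu1$ and $\neu2$. Let $\gamma$ be that of $\cha1$, averaged over its two Weyl components. The average higgsino content of the three states is
\begin{equation}
\ft=1-G/3,\qquad G=\gamma+\gamma_1+\gamma_2 .
\end{equation}
A state with gaugino-to-higgsino ratio $X$ has gaugino content $g(X)=X/(1+X)$.

\section{The numerical vs.\ exact approach}

Higgsino searches commonly place $\cha1$ halfway between $\neu1$ and $\neu2$, see e.g.~\cite{cms}. Three methods have been used to connect such a spectrum to the MSSM parameters:
\begin{itemize}\itemsep0em
\item Fuks, Klasen, Schmiemann and Sunder~\cite{fuks,sunder} fit it by a random scan that favours large $\ft$, for chargino masses of 90--400~GeV and splittings of 1--100~GeV. They find approximate solutions with $\ft\gtrsim0.7$ for $\Delta M_{21}\lesssim M_W$. Above about 40~GeV some targets are missed or poorly optimised~\cite{sunder}, and at the largest splittings $\ft$ drops to about $0.5$~\cite{fuks}.
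\item Kneur and Moultaka~\cite{km} invert the mass relations at fixed $\tan\beta$. With one chargino and two neutralino masses as input, their method is iterative and the existence of solutions is decided numerically.
\item Expansions in $M_Z$ describe the splittings and mixings of nearly pure higgsinos. Together with numerical calculations they underlie recent studies of higgsino purity~\cite{martin,hno}.
\end{itemize}
None of these determines exactly which targets exist or how large $\ft$ can be.

We address both questions with inequalities that hold for all $\tan\beta$ and for all signs and sizes of $\mu,M_1,M_2$. Three ingredients are known. One higgsino decouples at $\tan\beta=1$, see e.g.~\cite{choi}. Restricting a squared mass matrix to a subspace bounds its eigenvalues, as has been done for the lightest neutralino, see e.g.~\cite{bound}. Finally, an invariant subspace can be written as the graph of a linear map, a standard device in subspace perturbation theory~\cite{dk,kmm}. To our knowledge the three theorems below are new.

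\section{Case-Study: \textit{Optimal benchmarks with equidistant splitting}}

We call a spectrum equidistant if $n_1=m-\delta$ and $n_2=m+\delta$ with $\delta>0$. The condition $m\ge1.1$ used below corresponds to $88.4$~GeV, so it covers the whole grid of~\cite{fuks,sunder}. Define
\begin{equation}\label{eq:Phi}
X(Q)=Q^2+\frac{(2\delta-Q)^2}{\tau},\qquad Q(P)=\frac{P}{1+2\delta P-P^2},\qquad
\Phi(P)=g(P^2)+g\big(X(Q(P))\big),
\end{equation}
and denote the values at $P=\delta$ by
\[
\omega=\frac{\delta}{1+\ep},\qquad X_0=X(\omega)=\ep\,\frac{1+(1+2\ep)^2/\tau}{(1+\ep)^2},\qquad
G_0=g(\ep)+g(X_0),\qquad \ft_0=1-\frac{G_0}{3}.
\]

\begin{theorem}[Existence]
Let $m\ge1.1$. An equidistant spectrum is realised in the MSSM if and only if $\delta\le\delta_*$, where
\begin{equation}\label{eq:star}
\delta_*^2=\ep_*=\frac{\sqrt{1+4s_W^2}-1+2s_W^2}{2\,(2-s_W^2)}=0.2314,\qquad 2\delta_*M_W=77.3~\mathrm{GeV}.
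\end{equation}
In that case it is realised, with $\ft=\ft_0>0.749$, by $\tan\beta=1$ and (in physical units, with $\Delta=\Delta M_{21}$)
\begin{equation}\label{eq:bench}
\mu=M_{\cha1}+\frac{\Delta}{2},\quad
M_2=M_{\cha1}+\frac{2M_W^2}{\Delta},\quad
M_1=M_{\cha1}-\frac{\Delta}{2}+\frac{M_Z^2-M_W^2}{\Delta}\,\frac{4M_W^2+\Delta^2}{2M_W^2+\Delta^2}.
\end{equation}
\end{theorem}

\begin{theorem}[Bound at any chargino mass]
Every MSSM point with $n_1+n_2\ge2.2$, $0<\delta\le\delta_*$ and $m<m_2$ satisfies
\begin{equation}\label{eq:sharp}
\ft\le1-\tfrac13\min_{0\le P\le2\delta}\Phi(P).
\end{equation}
If $\delta\le s_W$, i.e.\ $\Delta M_{21}\le75.9$~GeV, the bound is attained for all such $n_1,n_2$.
\end{theorem}

\begin{theorem}[Optimality]
Consider any MSSM point with an equidistant spectrum and $m\ge1.1$.
\begin{itemize}\itemsep0em
\item[(i)] If $M_{\neu1}\Delta M_{21}\ge M_W^2$, then $\ft\le\ft_0$. Equality holds only at \eq{eq:bench}, up to the overall sign of $\mu,M_1,M_2$.
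\item[(ii)] In all cases $\ft<\ft_0+0.01$.
\end{itemize}
\end{theorem}

Of the targets in~\cite{fuks,sunder}, those with $\Delta M_{21}\le77$~GeV are therefore solved exactly, and those with $\Delta M_{21}\ge78$~GeV do not exist. Tab.~\ref{tab:bench} gives some values of the formulae.

\begin{table}[ht]
\caption{\label{tab:bench}The benchmarks of \eq{eq:bench}, with masses in GeV. The last column gives the chargino mass above which Theorem 3(i) applies.}
\begin{center}\begin{tabular}{|r|rrc|c|}
\hline
$\Delta M_{21}$&$M_1-M_{\cha1}$&$M_2-M_{\cha1}$&$\ft_0$&Exactly optimal above\\ \hline
10&364.8&1291.9&0.993&651\\
20&172.8&645.9&0.973&333\\
40&67.7&323.0&0.904&182\\
60&25.1&215.3&0.820&138\\
77.3&1.8&167.1&0.750&123\\ \hline
\end{tabular}\end{center}
\end{table}

\subsection{Construction of the benchmarks}

Let $0<P<2\delta<1$, $Q=Q(P)$ and $R=2\delta-Q>0$. Choose
\begin{equation}\label{eq:family}
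b=0,\qquad\mu=n_2,\qquad M_2=n_1+1/Q,\qquad M_1=n_1+\tau/R .
\end{equation}
Then $M_2-\mu=1/P-P$. The chargino masses are $|\mu-P|$ and $\mu+1/P$, and $\gamma=g(P^2)$. One pure higgsino has eigenvalue $-n_2$. The remaining $3\times3$ block $Y_3$ of $Y$ has the eigenvector $(-R/t,-Q,1)$ with eigenvalue $n_1$.

By interlacing, $n_1$ is the lowest eigenvalue of $Y_3$, and the highest is at least $M_2>\mu$. The middle one is therefore at least $n_2=\mu$ exactly when
\[
\det(\mu-Y_3)=\tau(M_2-\mu)+(M_1-\mu)=2\delta\left[\frac{\tau}{QR}-(1+\tau)\right]\ge0,
\]
that is, when $QR\le s_W^2$. The two lightest masses are then $n_1$ and $n_2$, and $G=\Phi(P)$. If $QR=s_W^2$, two states have mass $n_2$, and we take $\neu2$ to be the pure higgsino.

The choice $P=\delta$ is equidistant and gives \eq{eq:bench}. It has $QR=\ep(1+2\ep)/(1+\ep)^2$, which increases with $\ep$ and equals $s_W^2$ at $\ep_*$. Both $\omega$ and $2\delta-\omega$ increase with $\delta$, so $X_0$ and $G_0$ are largest at $\delta_*$, which gives
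\begin{equation}\label{eq:max}
X_0<1.29,\qquad G_0<0.752 .
\end{equation}
This proves the constructive part of Theorem 1.

\subsection{Larger splittings are impossible}

Take an equidistant spectrum and put $x=M_2-m$, $y=M_2+m$ and $k=m^2-n_1^2=\delta(2m-\delta)$. An eigenvector $(w,h,\bar w)$ of $K$ with eigenvalue $m$ satisfies
\begin{equation}\label{eq:eig}
e\cdot h=-xw,\qquad \bar e\cdot h=y\bar w,\qquad(\mu\sigma_3-m)h=-we-\bar w\bar e .
\end{equation}
The vector $(-\bar w,\sigma_1h,-w)$ has eigenvalue $-m$, so orthogonality gives $h_+h_-=w\bar w$. Multiplying the two components of the last relation in \eq{eq:eig} then gives
\[
(\mu^2+1-m^2)\,w\bar w=-ab\,(w^2+\bar w^2).
\]
Since $\mu^2+1$ is a diagonal entry of $K^2\ge m^2$, it follows that $\kappa=-2ab\,w\bar w\ge0$. Squaring and adding the first two relations in \eq{eq:eig} gives
\begin{equation}\label{eq:norm}
|h|^2=x^2w^2+y^2\bar w^2+2\kappa .
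\end{equation}

The only eigenvalue of $Y$ in $(-n_2,n_2)$ is $n_1$. Hence every vector $\phi$ obeys
\begin{equation}\label{eq:gap}
|(Y-m)\phi|\ge\delta|\phi|,\qquad |(Y+\delta)\phi|\ge m|\phi| .
\end{equation}
For $\phi=(0,-\bar w,\sigma_1h)$ we have $(Y+\delta)\phi=-n_1\phi+(ty\bar w,0,w\bar e)$. The second inequality becomes
\begin{equation}\label{eq:B1}
w^2(1+2n_1x)+\tau y^2\bar w^2\ge k\,(\bar w^2+|h|^2),
\end{equation}
and with \eq{eq:norm},
\begin{equation}\label{eq:B2}
w^2(1+2n_1x-kx^2)\ge\bar w^2\,[k+(k-\tau)y^2].
\end{equation}
The quadratic on the left equals $(1-\delta x)(1+(m+n_1)x)$. If $k>\tau$, then $w=0$ would force $\bar w=0$ and $h=0$. Therefore
\begin{equation}\label{eq:xrange}
-\frac{1}{m+n_1}\le x\le\frac1\delta\qquad\text{if }k>\tau .
\end{equation}

Now suppose that $\delta>\delta_*$. Since $\delta\le m$, we have $k>\delta_*(2.2-\delta_*)>0.826$. Put
\[
\theta=\frac{\ep_*^2}{1+\ep_*-\ep_*^2}<\ep_*,\qquad C=\ep_*(1+\theta)^2-\theta^2=0.2508\ldots
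\]
The definition of $\ep_*$ is equivalent to $\tau=\ep_*(1+2\ep_*)/(1+\ep_*-\ep_*^2)$, which gives $\tau+\theta^2-\ep_*=\ep_*C$. For $\phi=(0,(1+\theta)w,h)$ we have
\[
(Y-m)\phi=(-txw,\ \theta xw,\ \theta we-\bar w\bar e).
\]
Its squared norm is $(\tau+\theta^2)x^2w^2+\theta^2w^2+\bar w^2+2\theta\kappa$, and by \eq{eq:gap} this is at least $\ep_*|\phi|^2$. Using \eq{eq:norm} and $(\ep_*-\theta)\kappa\ge0$, we find
\begin{equation}\label{eq:A1}
\bar w^2(1-\ep_*y^2)\ge C\,w^2(1-\ep_*x^2).
\end{equation}
The right side is positive by \eq{eq:xrange}. So $\bar w\ne0$ and $y<1/\delta_*<2m$, which means $x<0$. Then $1-\ep_*x^2\ge1+2n_1x-kx^2$, and Eqs.~\ref{eq:B2} and~\ref{eq:A1} combine to
\[
1-\ep_*y^2\ge\tfrac14\,[k+(k-\tau)y^2],\qquad\text{where}\quad y\ge2m-\frac1{m+n_1}.
\]
If $n_1\ge0.3$, then $y^2>2.2$, so the left side is below $0.492$ and the right side is above $0.502$. If $n_1<0.3$, then $y^2>1.66$ and $k>1.12$, so the left side is below $0.617$ and the right side is above $0.625$. Both cases are contradictory, which completes the proof of Theorem 1.\qed

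\subsection{The bound on the higgsino content}\label{sec:bound}

We first record that, for $\ep\le\ep_*$ and all $Q$,
\begin{equation}\label{eq:Xb}
X(Q)\ge\frac{4\ep}{1+\tau}>3.1\ep,\qquad\ep\,(4.47+3.47\ep)\le X_0\le\ep\,(4.48+5\ep).
\end{equation}
The bounds on $X_0$ follow on multiplying by $(1+\ep)^2$. We also need the implication
\begin{equation}\label{eq:small}
X\ge3.1\ep\ \text{ and }\ g(P^2)+g(X)\le G_0\quad\Longrightarrow\quad P^2<2.5\ep\ \text{ and }\ g(P^2)<3/8 .
\end{equation}
It holds because $g(2.5\ep)-g(\ep)>g(4.48\ep+5\ep^2)-g(3.1\ep)$. After clearing denominators this reads
\[
1.5\,(1+3.1\ep)(1+4.48\ep+5\ep^2)>(1.38+5\ep)(1+\ep)(1+2.5\ep),
\]
which is true coefficient by coefficient.

Since $\Phi(\delta)=G_0$, it suffices to prove \eq{eq:sharp} for points with $G\le G_0$.

\paragraph{The neutralinos.} As $\gamma_1+\gamma_2<1$, the plane spanned by the two light eigenvectors of $Y$ contains no pure gaugino. It therefore consists of the vectors $(-\mathbf R\cdot z/t,\,-\mathbf Q\cdot z,\,z)$ with $z\in\mathbb R^2$, for some $\mathbf Q,\mathbf R\in\mathbb R^2$. Let $r_1,r_2$ be the singular values of the map from $z$ to the gaugino part. The trace of the gaugino projector over the plane is
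\begin{equation}
\gamma_1+\gamma_2=g(r_1^2)+g(r_2^2)\ge g(N),\qquad N=r_1^2+r_2^2=|\mathbf Q|^2+|\mathbf R|^2/\tau .
\end{equation}
Put $\mathbf A=\mathbf Q+\mathbf R$ and $Q=e\cdot\mathbf Q$. On this plane $Y$ acts as $z\mapsto Hz$ with $H=\mu\sigma_3-e\mathbf A^T$. Invariance of the plane, read in the wino row, gives
\begin{equation}\label{eq:ric}
(M_2-\mu\sigma_3)\,\mathbf Q=e-Q\,\mathbf A .
\end{equation}
The eigenvalues of $H$ are $n_1$ and $\pm n_2$, and $\mathrm{tr}\,H=-e\cdot\mathbf A$. The upper sign would give $N\ge|\mathbf A|^2/(1+\tau)>3.7$ and $G>0.78$, against \eq{eq:max}. So the eigenvalues are $n_1$ and $-n_2$, and $e\cdot\mathbf A=2\delta$. We split $\mathbf Q$ and $\mathbf R$ into parts along and perpendicular to $e$, and apply the Cauchy--Schwarz inequality to the latter. This gives
\begin{equation}\label{eq:N}
N\ge X(Q)+\frac{B}{1+\tau},\qquad B=|\mathbf A|^2-4\ep\ge0 .
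\end{equation}
If $Q\le0$, then $G\ge\Phi(0)$ and we are done. Assume $Q>0$.

\paragraph{The chargino.} The two wino entries on the diagonal of $K^2$ give $\gamma m^2+(1-\gamma)m_2^2=M_2^2+1$. With \eq{eq:masses} this is $1-2\gamma=(M_2^2-\mu^2)/(D_+D_-)$. By \eq{eq:small} we have $\gamma<3/8$, so $M_2^2>\mu^2$. For $\boldsymbol\pi=(M_2-\mu\sigma_3)^{-1}e$ we obtain
\[
(1-2\gamma)^{-2}=(1+4\pi_+^2)(1+4\pi_-^2)\ge1+4|\boldsymbol\pi|^2 .
\]
\eq{eq:ric} gives $Q=\boldsymbol\pi\cdot(e-Q\mathbf A)$, and hence $Q^2\le|\boldsymbol\pi|^2\,[(1-2\delta Q)^2+Q^2B]$. Eliminating $|\boldsymbol\pi|$,
\begin{equation}\label{eq:link}
\frac{1}{\gamma(1-\gamma)}\le4+\left(\frac1Q-2\delta\right)^2+B .
\end{equation}

\paragraph{Removing $B$.} For $0\le u\le B$, let $\hat\gamma(u)\le\frac12$ give equality in \eq{eq:link} with $u$ in place of $B$. Put
\[
\Gamma(u)=\hat\gamma(u)+\hat g(u),\qquad\hat g(u)=g\big(X(Q)+u/(1+\tau)\big).
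\]
Then $\Gamma(B)\le G\le G_0$. Wherever $\Gamma\le G_0$, Eqs.~\ref{eq:max} and~\ref{eq:small} give $\hat\gamma<3/8$ and $1-\hat g>\hat\gamma+0.248$. At such a point
\[
\Gamma'=\frac{(1-\hat g)^2}{1+\tau}-\frac{\hat\gamma^2(1-\hat\gamma)^2}{1-2\hat\gamma}>0,
\]
because $2\sqrt{1+\tau}<2.27$ and $2.27\,\hat\gamma(1-\hat\gamma)<\hat\gamma+0.248$ for every $\hat\gamma$. So $\Gamma$ keeps decreasing as $u$ is lowered from $B$, and $G\ge\Gamma(0)$.

Write $\hat\gamma(0)=g(P^2)$. Then $1/P-P=|1/Q-2\delta|$ and $P^2<2.5\ep$, so that $1/P-P>0.55$. From $g(Q^2)<0.752$ we get $Q<1.75$, and so $2\delta-1/Q<0.4$. Hence $1/P-P=1/Q-2\delta$, and
\begin{equation}\label{eq:red}
G\ge\Phi(P),\qquad Q=Q(P),\qquad P^2<2.5\ep .
\end{equation}
This proves \eq{eq:sharp}.

The minimum of $\Phi$ lies in the open interval $(0,2\delta)$, by $\Phi'(0)<0$ and \eq{eq:small}. For $\delta\le s_W$ it is attained by \eq{eq:family}, because $QR\le\delta^2\le s_W^2$. This proves Theorem 2.\qed

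\subsection{Exact optimality}

Take an equidistant point with $m\ge1.1$ and $G\le G_0$. By Theorem 1, $\delta\le\delta_*$. The matrices $Y$ and $K$ share a $3\times3$ principal block, so interlacing gives $m_2\ge n_2>m$. All results of Sec.~\ref{sec:bound} thus apply.

\paragraph{A lower bound on the chargino mixing.} Assume for now only that $n_1\delta\ge\tau$. Then $k>\tau$, and \eq{eq:xrange} gives $M_2>0$, hence $M_2>\mu$. From $|M_2\mu-s|=m\,m_2>1$ we get $M_2\mu>s$, that is $D_+>D_-$. Define $p,\bar p\in[0,1)$ by
\[
(M_2-\mu)\,p=a(1-p^2),\qquad(M_2+\mu)\,\bar p=b(1-\bar p^2).
\]
Then $D_-=M_2-\mu+2ap$ and $D_+=M_2+\mu+2b\bar p$. Substitution shows that $(w,h_+,h_-,\bar w)=(-p,1,-p\bar p,\bar p)$ solves \eq{eq:eig}, with
\begin{equation}\label{eq:pp}
\mu-m=ap-b\bar p,\qquad xp=a-bp\bar p,\qquad y\bar p=b-ap\bar p .
\end{equation}
Thus $\gamma=g(X_C)$ with $X_C=(p^2+\bar p^2)/(1+p^2\bar p^2)\ge p^2$. Since $xp\le a$ and $0\le y\bar p\le b$, \eq{eq:B1} implies
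\begin{equation}\label{eq:B3}
p^2+2n_1ap+\tau b^2\ge\delta^2+2n_1\delta .
\end{equation}
If $p<\delta$, this gives $\tau b^2>2n_1\delta(1-a)\ge\tau b^2$, which is impossible. Together with \eq{eq:small} and $G\le G_0$, we conclude that
\begin{equation}\label{eq:pd}
\ep\le p^2\le X_C<2.5\ep\quad\text{and}\quad N\le X_0\qquad\text{if }n_1\delta\ge\tau .
\end{equation}
For the rest of this subsection assume $2n_1\delta\ge1$, the hypothesis of Theorem 3(i), and put $\xi=p/\delta\ge1$. Note that $a>0$, because $p>0$.

\paragraph{A lower bound on $A_+$.} \eq{eq:B3} reads $2n_1\delta(1-a\xi)\le\ep(\xi^2-1)+\tau b^2$, and the right side is below $0.64$. If $\xi+3a<2$, then $a\xi<1/3$ and the left side exceeds $2/3$. Hence $\xi+3a\ge2$.

By \eq{eq:pp}, $\bar p=b/(y+ap)\le1/m\le2\delta$. It follows that
\[
y+ap=2n_1+a/p+ap+(2\delta-b\bar p)\ge1/\delta+a/p .
\]
Therefore $b\bar p\le b^2\delta\xi/(\xi+a)$, and
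\begin{equation}\label{eq:A0}
\frac{\mu-n_1}{a}=p+\frac{\delta-b\bar p}{a}\ge p+\delta-\frac{1-a}{\xi+a}\,(p-\delta)\ge\frac{3\delta+p}{2}\equiv A_0 .
\end{equation}
In particular $\mu>n_1>1$. The trace and determinant of $H$ give
\begin{equation}\label{eq:Apm}
2\mu\,aA_+=(\mu-n_1)(\mu+n_2),\qquad2\mu\,bA_-=(n_2-\mu)(\mu+n_1).
\end{equation}
If $\mu\le n_2$, then $A_+\ge A_0$ by \eq{eq:A0}. If $\mu>n_2$, then
\[
aA_+=2\delta-bA_-\ge2\delta+\tfrac12(\mu-n_2)=\tfrac12(3\delta+ap-b\bar p),
\]
and $b\bar p\le b^2\delta\le2\delta(1-a)$ again gives $A_+\ge A_0$.

\paragraph{An upper bound on $Q_+$.} The second inequality in \eq{eq:gap}, applied to $\phi=(0,0,0,1)$, gives $(n_2-\mu)(\mu+n_1)\le(1+\tau)b^2$. By \eq{eq:Apm}, $bA_-\le0.65\,b^2$. From $X(Q)\le X_0<X(0)$ and \eq{eq:max} we have $0<Q<1.14$. The lower component of \eq{eq:ric} then gives
\[
(M_2+\mu)\,bQ_-=b^2-Q\,bA_-\ge0,
\]
so that $Q\ge aQ_+$. The upper component gives $a(1/p-p)Q_+=a-QA_+\le a(1-Q_+A_+)$. Thus
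\begin{equation}\label{eq:Qp}
Q_+\le\frac{1}{1/p-p+A_0}=\frac{p}{1+p(3\delta-p)/2}\le\frac{p}{1+\ep},
\end{equation}
where the last step uses $\delta\le p\le2\delta$.

\paragraph{Comparison with the benchmark.} Let $\nu=(2\delta-\omega)/\tau>\omega$. By convexity,
\[
N\ge Q_+^2+(A_+-Q_+)^2/\tau\ge X_0+2\nu(A_+-2\delta)-2(\nu-\omega)(Q_+-\omega).
\]
We insert $A_+\ge A_0$ and \eq{eq:Qp}, and add $X_C\ge\ep+2\delta(p-\delta)$. This gives
\begin{align*}
X_C+N-\ep-X_0&\ge(p-\delta)\left[2\delta+\nu-\frac{2(\nu-\omega)}{1+\ep}\right]\\
&=\frac{\delta\,(p-\delta)}{(1+\ep)^2}\left[2(1+\ep)^2+2-\frac{1+\ep-2\ep^2}{\tau}\right].
\end{align*}
The last bracket is at least $(4-1/\tau)(1+\ep)>0$. Since $X_C,N\ge\ep$ and $g$ is concave and increasing,
\[
G\ge g(X_C)+g(N)\ge g(\ep)+g(X_C+N-\ep)\ge G_0 .
\]
Equality requires $p=\delta$, and \eq{eq:B3} then forces $b=0$. \eq{eq:pp} fixes $\mu$ and $M_2$, and the eigenvalue $n_1$ fixes $M_1$. The result is \eq{eq:bench}, which proves Theorem 3(i).\qed

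\subsection{The remaining targets}

For Theorem 3(ii) we may again assume $G\le G_0$. By \eq{eq:red} it suffices to show that $G_0-\Phi(P)<0.03$, where we take $P=0$ if $Q\le0$. Write $X=X(Q(P))$. Then
\[
X-X_0=-2c\,\delta\eta+\Big(1+\frac1\tau\Big)\eta^2,\qquad
\eta=Q(P)-\omega=\frac{(P-\delta)(1+\delta P)}{(1+\ep)(1+2\delta P-P^2)},
\]
where $c=(\nu-\omega)/\delta$ satisfies $2.479+6.95\ep\le(1+\ep)c\le2.48+6.96\ep$.

\paragraph{The case $P\ge\delta$.} Since $P<1.6\,\delta$, we have $P^2\le\delta P+\ep$, which gives $0\le\eta\le P-\delta$. By \eq{eq:Xb}, $X>P^2$ and $(1+X_0)/(1+\ep)\ge\rho\equiv1+3.47\ep$. Moreover $c-\rho\le1.55$, because $0.07-0.94\ep+3.47\ep^2>0$. Therefore
\[
(1+X_0)(1+X)(G_0-\Phi)\le X_0-X-\rho\,(P^2-\ep)\le3.1\,\delta\eta-5.47\,\eta^2\le0.44\,\ep .
\]
As $(1+X_0)(1+X)\ge(1+4.47\ep)(1+3.1\ep)\ge15\,\ep$, we obtain $G_0-\Phi<0.03$.

\paragraph{The case $P<\delta$.} Here $Q<\omega$, so $N>X_0$, and \eq{eq:pd} shows that $n_1\delta<\tau$. With $m\ge1.1$ this gives $\delta<0.428$, hence $\ep<0.184$ and $X_0<1$. Put $\zeta=1-P/\delta\in(0,1]$. Since $1+2\delta P-P^2\le(1+\delta P)(1+\ep/4)$,
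\[
-\eta\ge\frac{\delta\zeta}{(1+\ep)(1+\ep/4)},\qquad\text{and so}\qquad X-X_0\ge\ep E,\quad E=4.95\,\zeta+2.9\,\zeta^2 .
\]
It follows that
\[
g(X)-g(X_0)\ge\frac{\ep E}{2\,(2+0.184E)}\ge1.1\,\ep\zeta,\qquad
g(\ep)-g(P^2)\le\frac{\ep\,\zeta(2-\zeta)}{1+\ep}.
\]
Maximising the difference over $\zeta$ gives $G_0-\Phi\le\ep\,(0.9-1.1\ep)^2/4<0.025$. This completes the proof of Theorem 3.\qed

\paragraph{Small splittings.} Some hypothesis is necessary in Theorem 3(i). Fix the chargino mass and put $M_2=1/(U\delta)$ and $M_1=\tau/(V\delta)$. The light masses are analytic in $\delta$ near $0$, and the usual expansion (see e.g.~\cite{martin}) gives, up to $\mathcal O(\delta^2)$,
\[
n_1=\mu-a^2(U+V)\delta,\qquad n_2=\mu+b^2(U+V)\delta,\qquad m=\mu-sU\delta,
\]
while $G=(2U^2+V^2/\tau)\,\ep+\mathcal O(\delta^3)$. As $\delta\to0$, the three mass conditions become $\mu=m$, $U+V=2$ and $s(U-V)=0$. Choose $U=2/(1+2\tau)$, for which $U\ne V$. The implicit function theorem then gives exact solutions for $(\mu,V,s)$ at small $\delta$, with $s\to0$, i.e.\ at large $\tan\beta$.

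These solutions have $G\simeq8\ep/(1+2\tau)=5.08\,\ep$, compared with $G_0\simeq5.48\,\ep$. They saturate \eq{eq:sharp} at leading order, so the equidistant optimum is
\begin{equation}
\ft_{\max}=1-\frac{2}{3(1+2\tau)}\,\frac{\Delta M_{21}^2}{M_W^2}+\mathcal O(\Delta M_{21}^3).
\end{equation}

\section{Conclusions}

For chargino masses above $1.1\,M_W$, equidistant spectra exist precisely up to the splitting of \eq{eq:star}, $77.3$~GeV, and \eq{eq:bench} realises all of them without a scan. The targets below this limit that were missed in~\cite{fuks,sunder} are thus present in the MSSM. The higgsino content of our benchmarks always exceeds $0.749$. It is maximal for $M_{\neu1}\Delta M_{21}\ge M_W^2$. Elsewhere we have not determined the exact maximiser, but no choice of parameters gains as much as $0.01$.

As in~\cite{fuks,sunder}, loop corrections and CP-violating phases are left out. The benchmarks lie at $\tan\beta=1$, which belongs to the range scanned there but is disfavoured in a complete model by the Higgs boson mass. The upper bounds on $\Delta M_{21}$ and $\ft$ hold for every $\tan\beta$, so they remain valid when such further constraints are imposed.

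\begin{thebibliography}{99}\itemsep0em
\bibitem{fuks} B.~Fuks, M.~Klasen, S.~Schmiemann and M.~Sunder, \emph{Eur. Phys. J.} C \textbf{78}, 209 (2018), arXiv:1710.09941.
\bibitem{cms} CMS Collaboration, CMS-SUS-18-004.
\bibitem{sunder} M.P.A.~Sunder, \emph{Simplified gaugino-higgsino models in the MSSM}, arXiv:1804.08284.
\bibitem{km} J.-L.~Kneur and G.~Moultaka, \emph{Inverting the supersymmetric standard model spectrum: from physical to Lagrangian ino parameters}, arXiv:hep-ph/9807336.
\bibitem{martin} S.P.~Martin, \emph{Implications of purity constraints on light higgsinos}, arXiv:2403.19598.
\bibitem{hno} K.~Hamaguchi, N.~Nagata and G.~Osaki, \emph{Complementary probes of light higgsinos: electroweak precision measurements and dark matter direct detection}, arXiv:2606.31013.
\bibitem{choi} S.Y.~Choi, J.~Kalinowski, G.~Moortgat-Pick and P.M.~Zerwas, \emph{Analysis of the neutralino system in supersymmetric theories}, arXiv:hep-ph/0108117.
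\bibitem{bound} K.~Huitu \emph{et al.}, \emph{Implications of different supersymmetry breaking patterns for the spectrum and decay of neutralinos and charginos}, arXiv:1006.0661.
\bibitem{dk} C.~Davis and W.M.~Kahan, \emph{SIAM J. Numer. Anal.} \textbf{7}, 1 (1970).
\bibitem{kmm} V.~Kostrykin, K.A.~Makarov and A.K.~Motovilov, \emph{Integr. Equ. Oper. Theory} \textbf{51}, 121 (2005), arXiv:math/0210032.
\end{thebibliography}
\end{document}
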